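\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}

\title[Error Terms for Second Moments]{Error Terms for Second Moments in the Generalized Gauss Circle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_k$ be the lattice point discrepancy of the $k$-dimensional ball. Hulse, Kuan, Lowry-Duda and Walker evaluated $\sum_{n\le X}P_3(n)^2$ and $\int_0^XP_3(t)^2dt$ with error $O(X^{2-\lambda})$ for an unspecified $\lambda>0$. We prove that both errors are $O(X^{41/26+\epsilon})$. We also show that their size in quadratic mean is $X^{3/2+o(1)}$, and that they are not $O(X^{3/2})$. In dimension four we establish a second main term, of order $X^{5/2}$, with a power-saving error.
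\end{abstract}

\maketitle

\section{Introduction}

Write $r_k(n)$ for the number of points of $\mathbb Z^k$ of squared length $n$, write $V_k$ for the volume of the unit ball, and put
\[
P_k(x)=\sum_{0\le n\le x}r_k(n)-V_kx^{k/2}.
\]
The generalized Gauss circle problem asks for the exponent of growth of $P_k$. For $k\ge4$ it is $\frac k2-1$. For $k=3$ one expects $\frac12$, while the known bounds run from Landau's $\frac34$ through Heath-Brown's $\frac{21}{32}$ to the recent $\frac{55}{84}$ of Bellotti and Kerr~\cite{BK}, who also give a refinement based on zero-free half-planes. See~\cite{IKKN} for the history.

Second moments are better understood. Jarn\'ik~\cite{Jarnik} proved that
\begin{equation}\label{eq:jarnik}
\int_0^XP_3(t)^2dt=c_3X^2\log X+O\big(X^2(\log X)^{1/2}\big),
\end{equation}
and Lau~\cite{Lau} lowered the error to $O(X^2)$. For $k\ge4$, Jarn\'ik obtained a main term $c_kX^{k-1}$. His error is $O(X^{5/2}\log X)$ for $k=4$, and has the optimal exponent $k-2$ for $k\ge5$. The exponent is therefore in question only for $k=3,4$.

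Hulse, Kuan, Lowry-Duda and Walker~\cite{HKLW} studied the series $\sum P_k(n)^2n^{-s}$ spectrally. Its poles predict the main terms
\[
M_3(X)=\frac{C_3'}2X^2\log X+\Big(\frac{C_3}2-\frac{C_3'}4\Big)X^2,\qquad
M_4(X)=\frac{C_4}3X^3+\frac{2C_4'}5X^{5/2},
\]
where $C_3$ is a constant defined there by a Laurent expansion, and
\[
C_3'=\frac{8\pi^2}{21\zeta(3)},\quad C_4=\frac{\pi^4}6+2\pi^2,\quad
C_4'=\frac{16(9\sqrt2-8)\zeta(\frac12)\zeta(\frac32)^2\zeta(\frac52)}{7\pi^2\zeta(3)}.
\]
With $b_3=\pi^2/3$ and $b_4=\pi^4/18$, define error terms by
\begin{align*}
\sum_{1\le n\le X}P_k(n)^2&=M_k(X)+E_k^*(X),\\
\int_0^XP_k(t)^2dt&=M_k(X)-b_kX^{k-1}+E_k(X).
\end{align*}
The main results of~\cite{HKLW} show that $E_k^*(X)\ll X^{k-1-\lambda}$ and $E_3(X)\ll X^{2-\lambda}$ for some $\lambda>0$. Those authors suggest that their method might reach $\lambda=\frac15-\epsilon$ when $k=3$, and leave the optimal value open. We know of no explicit value in the literature. Our main result allows $\lambda=\frac{11}{26}-\epsilon$.

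\begin{theorem}\label{thm:main}
For every $\epsilon>0$,
\[
|E_3^*(X)|+|E_3(X)|\ll_\epsilon X^{\frac{41}{26}+\epsilon}=X^{\frac32+\frac1{13}+\epsilon}.
\]
\end{theorem}

On average we determine the exponent exactly.

\begin{theorem}\label{thm:mean}
Let $E$ be $E_3^*$ or $E_3$. For every $\epsilon>0$ and all large $X$,
\[
X^4\log X\ll\int_X^{2X}E(x)^2dx\ll_\epsilon X^{4+\epsilon}.
\]
\end{theorem}

\begin{remark}
Thus every $\lambda<\frac12$ is admissible outside a set of $X$ of density zero. The value $\lambda=\frac12$ is not admissible, since $E(X)=\Omega(X^{3/2}\sqrt{\log X})$.
\end{remark}

In dimension four, the term of order $X^{5/2}$ was proved in~\cite{HKLW} for smoothed moments only, and its presence in the sharp moment was left as a problem. We confirm it.

\begin{theorem}\label{thm:four}
For every $\epsilon>0$, we have $E_4^*(X)\ll_\epsilon X^{2+\frac{55}{194}+\epsilon}$ and
\[
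\int_0^XP_4(t)^2dt=\frac{2\pi^2}3X^3+\frac{2C_4'}5X^{5/2}+O_\epsilon\big(X^{2+\frac{55}{249}+\epsilon}\big).
\]
\end{theorem}

As $C_4'\ne0$, the one-term formula of~\cite{HKLW} for $k=4$ holds with $\lambda=\frac12$ and with no larger value.

\section*{Description of Methodology and Outline of Paper}

In \S\ref{sec:reduction} we pass from sums to integrals and remove the main terms. This is the only use of~\cite{HKLW} in the proofs. In \S\ref{sec:smoothing} we bound what remains by local mean squares and off-diagonal sums. Smoothing by positivity in this way is familiar from the mean square of $\zeta(\frac12+it)$, as in~\cite{HH}.

In \S\ref{sec:decomposition} we expand $P_3$ by Poisson summation and split the singular series for $r_3(n)$ according to the size of the modulus. The idea of treating $r_3(n)$ through character sums in the sphere problem is due to Chamizo and Iwaniec~\cite{CI}. The off-diagonal sums are estimated in \S\ref{sec:offdiagonal} by differencing in the presence of a periodic factor, a device found in Heath-Brown's hybrid bounds~\cite{HBhybrid}.

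Pieces with large moduli have weaker off-diagonal bounds, but they also have small local mean squares. In \S\ref{sec:three} we exploit this by choosing a separate smoothing length for each pair of pieces. This gives Theorem~\ref{thm:main} and the upper bound of Theorem~\ref{thm:mean}. The lower bound is proved in \S\ref{sec:lower}, and dimension four is treated in \S\ref{sec:four}.

\section*{Directions for Further Research}

Theorem~\ref{thm:mean} suggests that $E_3(X)\ll X^{3/2+\epsilon}$ for every $X$. We have not proved this. Our argument would give it if the sums in~\eqref{eq:Theta} had square-root cancellation. Already for $q=q'=1$ these are essentially the sums $\sum e(yh^{1/3})$, for which such cancellation is an open case of the exponent pair conjecture.

\section{From Sums to Integrals}\label{sec:reduction}

Put $e(x)=e^{2\pi ix}$ and $\hat f(\xi)=\int f(u)e(-\xi u)du$. Fix an even smooth function $\eta$ which equals $1$ on $[0,1]$, is nonincreasing on $[1,2]$, and vanishes beyond $2$. Let $\omega(u)=\eta(u)-\eta(2u)$.

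Set $T=X^{1/2}$ if $k=3$ and $T=X$ if $k=4$, and fix a small $\delta>0$. We write $f\prec g$ for $f\ll_\delta T^{O(\delta)}g$, with an absolute constant in the exponent. A quantity is \emph{negligible} if it is $O(T^{-B})$ for every $B$. The letters $A,G,L,N$ and their variants denote powers of two lying between fixed powers of $T$, with $A,N\ge1$. Fix $G_0\asymp T^{1-\delta}$.

We use two standard tools. First, if the real numbers $\alpha_i$ are $\theta$-separated and $I$ is an interval, then~\cite{MV}
\begin{equation}\label{eq:MV}
\int_I\Big|\sum_iu_ie(\alpha_it)\Big|^2dt\ll(|I|+\theta^{-1})\sum_i|u_i|^2.
\end{equation}
Second, let $(\kappa,\mu)$ be an exponent pair~\cite[Ch.~3]{GK} and fix $s>0$. Suppose that on an interval $I$ of numbers $u\asymp H$, the function $f'(u)$ agrees with $\pm FH^{s-1}u^{-s}$, together with enough derivatives, up to a small enough relative error. Then
\begin{equation}\label{eq:EP}
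\sum_{n\in I}e(f(n))\ll(F/H)^\kappa H^\mu+H/F.
\end{equation}
In dimension three we need only the classical pair $(\frac27,\frac47)$. In dimension four we use, up to $\epsilon$, the pairs $(\frac{13}{194},\frac{76}{97})$ and $(\frac{55}{194},\frac{110}{194})$. They come from Bourgain's pair $(\frac{13}{84},\frac{55}{84})$~\cite[Theorem~6]{Bourgain} by the processes $A$ and $BA$.

Let $P_k^{[j]}$ be the $j$-fold integral of $P_k$ from $0$. Throughout, $k\in\{3,4\}$.

\begin{lemma}\label{lem:riesz}
For $x\ge2$ and $j\ge2$ we have $P_k^{[j]}(x)\ll_jx^{(k-1)/4+j/2}$. Moreover,
\[
P_3^{[1]}(x)\ll x\log x,\quad \int_X^{2X}P_3^{[1]}(x)^2dx\ll X^3,\quad P_4^{[1]}(x)\ll x^{1+\frac{55}{194}+\epsilon}.
\]
\end{lemma}

\begin{proof}
For $j\ge2$ there is the absolutely convergent expansion~\cite{CN}
\[
P_k^{[j]}(x)=\pi^{-j}\sum_{n\ge1}r_k(n)(x/n)^{k/4+j/2}J_{k/2+j}(2\pi\sqrt{nx}),
\]
which gives the first claim. For $x\asymp X$ and $y=X^{-2}$, we have
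\[
P_k^{[1]}(x)=y^{-1}\big(P_k^{[2]}(x+y)-P_k^{[2]}(x)\big)+O(1).
\]
Truncate the series and use the asymptotics of the Bessel function. Up to $O(X^{(k-1)/4})$, we find that $P_k^{[1]}(x)$ is the average over $t\in[x,x+y]$ of
\[
\frac{t^{(k+1)/4}}{\pi^2}\sum_{n\le X^{100}}\frac{r_k(n)}{n^{(k+3)/4}}\cos\Big(2\pi\sqrt{nt}-\frac{(k+3)\pi}4\Big).
\]
For $k=3$ the sum is $O(\log X)$. It is $O(1)$ in quadratic mean, by~\eqref{eq:MV} on dyadic blocks and the bound $r_3(n)\ll n^{1/2+\epsilon}$.

For $k=4$, Jacobi's formula $r_4(n)=8\sigma(n)-32\sigma(n/4)$ reduces the sum to $\sum_\ell\ell^{-7/4}\sum_dd^{-3/4}e(\sqrt{d\ell t})$ and its analogue at $4t$. The pair $(\frac{13}{194},\frac{76}{97})$ bounds the inner sum by $(\ell t)^{13/388+\epsilon}$, and $\frac54+\frac{13}{388}=1+\frac{55}{194}$.
\end{proof}

\begin{lemma}\label{lem:discrete}
Let $v(x)=V_kx^{k/2}$, $\mathcal R_3=X^{3/2}$ and $\mathcal R_4=X^2\log^2X$. Then
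\[
E_k^*(X)=E_k(X)+v'(X)P_k^{[1]}(X)+O(\mathcal R_k).
\]
\end{lemma}

\begin{proof}
On $[n,n+1)$ we have $P_k(t)=P_k(n)-(v(t)-v(n))$. Expanding $v$ by Taylor's formula gives
\[
P_k(n)^2=\int_n^{n+1}\Big(P_k^2+v'P_k+\frac{v'^2}6\Big)dt+O\Big(n^{k/2-2}\sup_{[n,n+1]}|P_k|+n^{k-3}\Big).
\]
Sum over $n\le X$. The errors and endpoint terms are $O(\mathcal R_k)$, by the classical bounds $P_3(x)\ll x^{3/4}$ and $P_4(x)\ll x\log x$. The term $v'^2/6$ contributes $b_kX^{k-1}$. Two integrations by parts and Lemma~\ref{lem:riesz} give $\int_1^Xv'P_k=v'(X)P_k^{[1]}(X)+O(\mathcal R_k)$.
\end{proof}

By these two lemmas, each assertion of the introduction about $E_k^*$ follows from the corresponding one about $E_k$. We consider only $E_k$ from now on.

Let $\Phi(u)=1_{u>0}-\int_{-\infty}^u\hat\eta$. This bounded function decays rapidly, and $\hat\Phi(\xi)=(1-\eta(\xi))/(2\pi i\xi)$.

\begin{lemma}\label{lem:kernel}
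For $T\le r\le2T$,
\begin{align*}
E_3(r^2)-\int_0^\infty2tP_3(t^2)^2\,\Phi\Big(\frac{r-t}{G_0}\Big)dt&\prec T^3,\\
E_4(r)-\int_0^\infty P_4(t)^2\,\Phi\Big(\frac{r-t}{G_0}\Big)dt&\prec T^{21/10}.
\end{align*}
\end{lemma}

\begin{proof}
By~\cite[Theorem~5.1 and \S6]{HKLW}, the series $\mathcal D(s)=\sum_{n\ge1}P_k(n)^2n^{-s}$ continues meromorphically to $\operatorname{Re}s>k-2$ with polynomial growth in vertical strips. Its poles there are $k-1$ and, if $k=4$, also $\frac52$. The residues of $\mathcal D(s)X^s/s$ sum to $M_k(X)$.

Let $W$ be smooth and supported on $x\asymp X$, with $W^{(j)}\ll_j(T^\delta/X)^{j+1}$. Mellin inversion and a shift to $\operatorname{Re}s=k-\frac{19}{10}$ give $\int E_k^*W\prec X^{k-19/10}$. Integration by parts and Lemma~\ref{lem:riesz} give $\int v'P_k^{[1]}W\prec\mathcal R_k$. Hence $\int E_3W\prec T^3$ and $\int E_4W\prec T^{21/10}$.

Now let $\mathcal E(t)$ be $E_3(t^2)$ or $E_4(t)$. Integrating by parts,
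\[
\mathcal E(r)=\int_0^\infty\mathcal E'(t)\Phi\Big(\frac{r-t}{G_0}\Big)dt+\frac1{G_0}\int_0^\infty\mathcal E(t)\hat\eta\Big(\frac{r-t}{G_0}\Big)dt.
\]
After a smooth cutoff to $t\asymp T$, which has negligible effect, the last term has the form $\int E_kW$. All moments of $\Phi$ vanish, so by Taylor's formula the main terms in $\mathcal E'$ contribute negligibly to the first integral.
\end{proof}

\section{A Smoothing Inequality}\label{sec:smoothing}

Let $\|\cdot\|$ denote either the supremum or the quadratic mean over $T\le r\le2T$. Put $\Phi^*(u)=\sup_{|y|\ge|u|}(1+|y|)^3|\Phi(y)|$. For finite sums $U(t)=\sum u_ie(\alpha_it)$ and $V(t)=\sum v_je(\beta_jt)$, define
\begin{align*}
\cB(U,V)&=\max_{0\le\ell\le3}\Big\|\int(t/T)^\ell U(t)\overline{V(t)}\,\Phi\Big(\frac{r-t}{G_0}\Big)dt\Big\|,\\
\cI_G(U)&=\Big\|\int|U(t)|^2\,\Phi^*\Big(\frac{r-t}G\Big)dt\Big\|,\\
\cO_G(U,V)&=\sup_w\Big\|G\sum_{i,j}u_i\overline{v_j}\,w\big(G(\alpha_i-\beta_j)\big)e\big((\alpha_i-\beta_j)r\big)\Big\|.
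\end{align*}
Here $w$ runs over smooth functions supported in $\frac12\le|\xi|\le2$ whose derivatives satisfy fixed, sufficiently large bounds. Note that $\cI_G(U)$ is nondecreasing in $G$.

\begin{lemma}\label{lem:smooth}
For $G\le G_0$,
\begin{align}
\cB(U,V)&\ll\cI_G(U)^{1/2}\cI_G(V)^{1/2}+\sum_{G\le G'<G_0}\cO_{G'}(U,V),\label{eq:B}\\
\cI_G(U)&\ll G\sum_{|\alpha_i-\alpha_j|\le2/G_0}|u_iu_j|+\sum_{G\le G'<G_0}\cO_{G'}(U,U).\label{eq:I}
\end{align}
\end{lemma}

\begin{proof}
The function $\Phi_1(u)=\Phi(u/2)-\Phi(u)$ has Fourier transform $\omega(\xi)/(2\pi i\xi)$, and
\[
\Phi(u/G_0)=\Phi(u/G)+\sum_{G\le G'<G_0}\Phi_1(u/G').
\]
Apply Cauchy--Schwarz to the contribution of the first term. In the other terms, expand $(t/T)^\ell$ in powers of $(r-t)/G'$, with bounded coefficients, and integrate termwise. This gives~\eqref{eq:B}.

For~\eqref{eq:I}, choose a Schwartz function $\Psi\ge\Phi^*$ with $\hat\Psi$ supported in $[-1,1]$. A rapidly weighted sum of translates of one nonnegative band-limited function will do. The integral defining $\cI_G(U)$ is at most $G\sum u_i\overline{u_j}\hat\Psi(G\xi)e(\xi r)$, where $\xi=\alpha_i-\alpha_j$. Now insert $\eta(G_0\xi)+\sum_{G\le G'<G_0}\omega(G'\xi)=\eta(G\xi)$, which equals $1$ on the support of $\hat\Psi(G\xi)$.
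\end{proof}

\section{Decomposition of $P_3$}\label{sec:decomposition}

Bateman~\cite{Bateman} proved that $r_3(n)=2\pi\sqrt n\,\fS(n)$, where $\fS(n)$ is the sum of the convergent series $\sum_{q\ge1}\fa_q(n)$ with
\[
\fa_q(n)=\sum_{\substack{b\bmod q\\(b,q)=1}}\Big(\frac1q\sum_{y\bmod q}e\Big(\frac{by^2}q\Big)\Big)^3e\Big(-\frac{bn}q\Big).
\]
The Gauss sum has modulus at most $\sqrt{2q}$, and $\fa_q(n)$ is real and multiplicative in $q$. For odd primes $p$ we have $\fa_p(n)=\big(\frac{-n}p\big)/p$, and $\fa_{p^j}(n)=0$ if $j\ge2$ and $p\nmid n$. Put
\[
\fS_A(n)=\sum_q\omega(q/A)\fa_q(n),\qquad\text{so that}\qquad\fS=\sum_A\fS_A.
\]

\begin{lemma}\label{lem:fourth}
For all $A,N\ge1$, we have $\sum_{n\le N}|\fS_A(n)|^4\ll_\epsilon(AN)^\epsilon NA^{-2}$.
\end{lemma}

\begin{proof}
Let $\chi_n$ be the primitive character of $\mathbb Q(\sqrt{-n})$. By the facts above, $\sum_q\fa_q(n)q^{1-s}$ is $L(s,\chi_n)$ times an Euler product which is holomorphic and $O_\epsilon(n^\epsilon)$ in $\operatorname{Re}s\ge\frac12+\epsilon$. Indeed, its factors are $1-p^{-2s}$ for $p\nmid2n$ and $O_\epsilon(1)$ for $p\mid2n$. Mellin inversion gives
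\[
\fS_A(n)\ll(An)^\epsilon A^{-1/2}\int|L(\tfrac12+\epsilon+it,\chi_n)|(1+|t|)^{-10}dt.
\]
By Heath-Brown~\cite[Theorem~2]{HBsieve}, the sum of $|L(\frac12+\epsilon+it,\chi)|^4$ over real primitive $\chi$ of conductor at most $Q$ is $O((Q(1+|t|))^{1+\epsilon})$. Write $n=n_0f^2$ with $n_0$ squarefree, apply H\"older's inequality and this bound, and sum over $f$.
\end{proof}

With $N_0\asymp T^{100}$, set
\[
D(t)=\sum_{n\ge1}\frac{\fS(n)}{\sqrt n}\eta\Big(\frac n{N_0}\Big)e(t\sqrt n),\quad
D_{N,A}(t)=\sum_{n\ge1}\frac{\fS_A(n)}{\sqrt n}\omega\Big(\frac nN\Big)e(t\sqrt n).
\]
By Lemma~\ref{lem:fourth}, $D$ is the sum of the $D_{N,A}$ with $N\le N_0$ and $A\le T^{1000}$, up to $O(T^{-100})$.

\begin{lemma}\label{lem:poisson}
We have $\int_{T/2}^{3T}\big|t^{-2}P_3(t^2)^2-(D+\overline D)(t)^2\big|dt\ll\log^2T$.
\end{lemma}

\begin{proof}
Convolve the indicator function of the ball of radius $t$ with the function whose Fourier transform is $\eta(|\nu|^2/N_0)$. This changes the lattice point count by $O\big(\sum_{y\in\mathbb Z^3}(1+N_0^{1/2}|t-|y||)^{-10}\big)$, which is $O(1)$ in $L^2[T/2,3T]$.

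The ball has Fourier transform $-t\cos(2\pi t|\nu|)/(\pi|\nu|^2)+O(|\nu|^{-3})$. By Poisson summation, the smoothed count is $V_3t^3-t(D+\overline D)+O(\log T)$. Hence $t^{-1}P_3(t^2)+D+\overline D$ has $L^2$ norm $O(T^{-1/2}\log T)$. Conclude by Cauchy--Schwarz and~\eqref{eq:jarnik}.
\end{proof}

Lemmas~\ref{lem:kernel} and~\ref{lem:poisson} give
\begin{equation}\label{eq:reduced}
\|E_3(r^2)\|\prec T^3\big(1+\max\cB(U,V)\big),
\end{equation}
where $U=D_{N,A}$ and $V$ is $D_{N',A'}$ or its conjugate. We will show that $\cB(U,V)\prec Z$, where
\[
Z=T^{2/13}\ \text{ for the supremum},\qquad Z=T^\delta\ \text{ for the quadratic mean}.
\]

\section{Analysis of the Off-Diagonal}\label{sec:offdiagonal}

We begin with a fourth derivative test for twisted sums.

\begin{lemma}\label{lem:twisted}
Let $c$ be odd and squarefree, and let $\rho$ be a positive integer with $\rho^2\le H$. Let $g$ be smooth and real on an interval $I$ of length $O(H)$, with $|g^{(4)}|\asymp F/H^4$. Then
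\[
\Big|\frac1H\sum_{n\in I}\Big(\frac nc\Big)e(g(n))\Big|^4\ll_\epsilon c^\epsilon\Big(\frac1{\rho^2}+\frac{(cF\rho^3)^{1/2}}{H^2}+\frac1{c^{1/2}}+\frac{c^{1/2}}H\Big).
\]
\end{lemma}

\begin{proof}
Two applications of van der Corput's inequality bound the left side by
\[
\ll\frac1{\rho^2}+\frac1{\rho^3H}\sum_{\ell_1\le\rho}\sum_{\ell_2\le\rho^2}\Big|\sum_{n\in I'}\Big(\frac{f(n)}c\Big)e(g_2(n))\Big|.
\]
Here $I'\subset I$ is an interval, $f(n)=n(n+\ell_1)(n+\ell_2)(n+\ell_1+\ell_2)$, and $|g_2''|\asymp\mu:=F\ell_1\ell_2/H^4$.

Modulo an odd prime $p\nmid\ell_1\ell_2$, the polynomial $f$ is not a square. Weil's bound then gives $\big|\sum_{x\bmod p}\big(\frac{f(x)}p\big)e(jx/p)\big|\le4\sqrt p$ for all $j$. Expanding the character in additive characters modulo $c$, we see that the inner sum is
\[
\ll c^{-1/2+\epsilon}(c,\ell_1\ell_2)^{1/2}\sum_{j\bmod c}\Big|\sum_{n\in I'}e\Big(g_2(n)+\frac{jn}c\Big)\Big|.
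\]
The sum over $j$ is $O(cH\mu^{1/2}+H+c\log2c)$. For $H\mu\ge1$ this is the second derivative test. For $H\mu<1$, there are $O(1+cH\mu)$ values of $j$ for which $g_2'+j/c$ comes within $1/c$ of an integer, and each contributes $O(\min(H,\mu^{-1/2}))$. The other values contribute $O(c\log2c)$ in total, by the Kusmin--Landau inequality.

Finally, $\mu\le F\rho^3/H^4$, and $(c,\ell_1\ell_2)$ is $O(c^\epsilon)$ on average.
\end{proof}

\begin{proposition}\label{prop:off}
Suppose that $N\asymp N'$ and $Z/\sqrt N\ll G\le G_0$. Put
\[
C=AA',\qquad F=T/G,\qquad H=CF/N,\qquad\Lambda=1+\sqrt N/G_0.
\]
\begin{enumerate}
\item[(i)] If $H$ is less than a small enough constant, then $\cO_G(D_{N,A},D_{N',A'})$ is negligible.
\item[(ii)] If $C\le N/Z^2$ and $G\gg Z^2C/(\Lambda\sqrt N)$, then $\cO_G(D_{N,A},D_{N',A'})\prec Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Only frequencies $\sqrt{n+m}-\sqrt n$ with $|m|\asymp\sqrt N/G$ occur, and there are $O(\sqrt N/G)$ such $m$. It therefore suffices to bound, for each of them,
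\[
\Sigma=N^{-1/2}\sum_n\fS_A(n+m)\fS_{A'}(n)W(n/N)e\big(r(\sqrt{n+m}-\sqrt n)\big).
\]
Here $W(v)$ is independent of $r$, is supported on $v\asymp1$, and has bounded derivatives. We take $m>0$, as the other case differs only in signs. The phase is $F_1\phi_\tau(n/N)$, where
\[
F_1=\frac{rm}{\sqrt N}\asymp F\gg T^\delta,\qquad\tau=\frac mN\ll\frac1Z,\qquad\phi_\tau(v)=\frac1{\sqrt{v+\tau}+\sqrt v}.
\]

\emph{Poisson summation.} For $q\asymp A$ and $q'\asymp A'$, let $d=(q,q')$ and $c=qq'/d$. The map $(b,b')\mapsto b/q+b'/q'\bmod1$ is $d$-to-one. Hence
\[
\fa_q(n+m)\fa_{q'}(n)=\frac{8d}{(qq')^{3/2}}\sum_{h\bmod c}\gamma(h)e\Big(\frac{hn}c\Big),\qquad|\gamma(h)|\le1.
\]
With $H_1=cF_1/N\asymp H/d$, Poisson summation shows that the pair $(q,q')$ contributes to $\Sigma$ a bounded multiple of
\[
\frac{d\sqrt N}{C^{3/2}}\sum_{h\in\mathbb Z}\gamma(h)\int W(v)e\big(F_1(\phi_\tau(v)+hv/H_1)\big)dv.
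\]
By repeated integration by parts, the terms other than those with $h>0$ and $h\asymp H_1$ have negligible sum. This proves (i).

For (ii) we may now assume $H\gg1$. The hypothesis on $G$ gives $H\ll T/(Z^2\sqrt N)+T/(G_0Z^2)$, and the last term is $o(1)$. Therefore
\begin{equation}\label{eq:NH}
NH^2\ll T^2/Z^4.
\end{equation}

\emph{The quadratic mean.} The frequencies in $\Sigma$ are separated by $\gg1/(GN)$. By~\eqref{eq:MV}, Cauchy--Schwarz and Lemma~\ref{lem:fourth},
\[
\|\Sigma\|^2\prec\Big(1+\frac NF\Big)\frac1C=\frac1C+\frac1H\ll1,
\]
as required.

\emph{The supremum.} Now $T^2=Z^{13}$, so~\eqref{eq:NH} reads $NH^2\ll Z^9$. Let $\phi_\tau^*(y)$ be the stationary value of $\phi_\tau(v)+yv$. By the implicit function theorem, $\phi_\tau^*(y)-\frac34(4y)^{1/3}$ and each of its derivatives are $O(\tau)$ for $y\asymp1$. Put $g(h)=F_1\phi_\tau^*(h/H_1)$.

Since $F_1\gg T^\delta$, the full stationary phase expansion evaluates the integral above as $F_1^{-1/2}\widetilde W(h/H_1)e(g(h))$ plus a negligible error, with $\widetilde W,\widetilde W'\ll1$. By partial summation, and up to a negligible error,
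\begin{equation}\label{eq:Theta}
\Sigma\ll\frac{H^{1/2}}C\sum_{q,q'}\Theta,\qquad\Theta=\Theta(q,q')=\frac1{H_1}\max_I\Big|\sum_{h\in I}\gamma(h)e(g(h))\Big|,
\end{equation}
where $I$ runs over intervals of numbers $h\asymp H_1$. Trivially $\Theta\ll1$, which suffices if $H\ll Z^2$. We may thus assume that $\rho=\lfloor\epsilon_0H/Z^2\rfloor\ge1$, where $\epsilon_0$ is a small constant.

\emph{Case 1: $C\le Z^2$.} Here $c\rho\ll\epsilon_0H_1$. Average over the shifts $h\mapsto h+c\ell$ with $\ell\le\rho$, which preserve $\gamma$, and then remove $\gamma$ by Cauchy--Schwarz. For certain intervals $I_\ell$, this gives
\[
\Theta^2\ll\frac1\rho+\frac1{\rho H_1}\sum_{\ell\le\rho}\Big|\sum_{h\in I_\ell}e\big(g(h+c\ell)-g(h)\big)\Big|.
\]
The new phase has size $Fc\ell/H_1$. It satisfies the hypothesis of~\eqref{eq:EP} with $s=\frac53$ and relative error $O(\epsilon_0+\tau)$. The pair $(\frac27,\frac47)$ bounds the inner sum by $O((Fc\ell)^{2/7}+H_1/(\ell N))$. Since $Fc\ll NH$,
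\[
H\Theta^2\prec Z^2+d\,(NH^2/Z^2)^{2/7}\ll dZ^2.
\]
As $\sum_{q,q'}d^{1/2}\ll C$, we obtain $\Sigma\prec Z$.

\emph{Case 2: $C>Z^2$.} Here $N\ge Z^2C>Z^4$, so
\begin{equation}\label{eq:ranges}
H\ll Z^{5/2},\qquad HC^{1/2}\le HN^{1/2}/Z\ll Z^{7/2}.
\end{equation}
Let $c_1$ be the product of the odd primes dividing $qq'$ exactly once. Put $K=qq'/c_1$ and $c_0=c/c_1=K/d$. We claim that
\begin{equation}\label{eq:claim}
H^2\Theta^4\prec K^{3/2}Z^4.
\end{equation}
For $K\ge Z$ this follows from $\Theta\ll1$, so let $K<Z$.

By multiplicativity, $\fa_q(n+m)\fa_{q'}(n)$ is a function of period $c_0$ times $\big(\frac{n+m^*}{c_1}\big)$ for some integer $m^*$. The Chinese remainder theorem and the evaluation of Gauss sums give
\[
\gamma(h)=\gamma_0(h)\Big(\frac h{c_1}\Big)e(\beta h),
\]
with $\beta$ real and $\gamma_0$ of period $c_0$. Each class modulo $c_0$ contains integers prime to $c_1$, so $|\gamma_0|\le1$.

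Split $h$ into classes modulo $c_0$. After a translation, each class gives a sum as in Lemma~\ref{lem:twisted}, with modulus $c_1\asymp C/K$ and length $H_1/c_0\asymp H/K$. This length exceeds $\rho^2$, because $\rho^2\ll HZ^{-3/2}$. Hence
\[
H^2\Theta^4\prec\frac{H^2}{\rho^2}+K^{3/2}(CF\rho^3)^{1/2}+K^{1/2}\frac{H^2}{C^{1/2}}+K^{1/2}HC^{1/2}.
\]
Here $H^2/\rho^2\ll Z^4$ and $CF\rho^3\ll NH^4/Z^6\ll Z^8$, while~\eqref{eq:ranges} handles the last two terms. This proves~\eqref{eq:claim}.

Each $K$ is a power of two times a squarefull number, and arises from $\prec C/K$ pairs $(q,q')$. Thus $\Sigma\prec Z\sum_KK^{-5/8}\ll Z$.
\end{proof}

\section{Sharp Second Moment in Dimension Three}\label{sec:three}

By~\eqref{eq:MV} and Lemma~\ref{lem:fourth},
\begin{equation}\label{eq:localMV}
\cI_G(D_{N,A})\prec(G+\sqrt N)/A.
\end{equation}
Proposition~\ref{prop:off} improves this when $A$ is small.

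\begin{lemma}\label{lem:local}
For $G\le G_0$, we have $\cI_G(D_{N,A})\prec\min(Z,\sqrt N/A)+G\Lambda/A$.
\end{lemma}

\begin{proof}
By~\eqref{eq:localMV} we may assume $A<\sqrt N/Z$. By monotonicity we may assume that $G=G_0$ or $G\ge ZA/\Lambda$. Apply~\eqref{eq:I}. Each frequency lies within $2/G_0$ of $O(\Lambda)$ frequencies, so the first term is $\prec G\Lambda/A$. Every $G'$ in the second term satisfies $G'\ge ZA/\Lambda\ge Z^2A^2/(\Lambda\sqrt N)$. It also satisfies $G'\gg Z/\sqrt N$, since $\Lambda\le2\sqrt N$. By Proposition~\ref{prop:off}(ii), the second term is $\prec Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bound in Theorem~\ref{thm:mean}]
We show that $\cB(U,V)\prec Z$ in~\eqref{eq:reduced}, by choosing $G$ in~\eqref{eq:B}.

Let $N^+=\max(N,N')$. Suppose first that $V=\overline{D_{N',A'}}$ or that $N^+\ge16\min(N,N')$. All frequency differences are then $\gg\sqrt{N^+}$ in size. With $G\asymp Z/\sqrt{N^+}$, every $\cO_{G'}$ vanishes, and Lemma~\ref{lem:local} gives $\cI_G(U),\cI_G(V)\prec Z$.

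There remains the case $V=D_{N',A'}$ with $N\asymp N'$, and by symmetry we may assume $A'\le A$. If $AA'>N/Z^2$, take $G$ to be the smaller of $G_0$ and a large constant multiple of $\sqrt N$. Nonzero frequency differences are $\gg N^{-1/2}$, so again every $\cO_{G'}$ vanishes. By~\eqref{eq:localMV}, $\cI_G(U)\cI_G(V)\prec N/(AA')<Z^2$.

If $AA'\le N/Z^2$, put $z=\min(Z,\sqrt N/A)$, so that $Z^2A'/A\le z^2$. Let $G$ be the least power of two exceeding $Z^2A'/(z\Lambda)$, or $G_0$ if that is smaller. Lemma~\ref{lem:local} gives
\[
\cI_G(U)\prec z+\frac{Z^2A'}{zA}\ll z,\qquad\cI_G(V)\prec Z+\frac{Z^2}z\ll\frac{Z^2}z.
\]
Each $G'$ in~\eqref{eq:B} exceeds both $Z^2AA'/(\Lambda\sqrt N)$ and $Z/\Lambda$. Hence $\cO_{G'}(U,V)\prec Z$ by Proposition~\ref{prop:off}(ii).

We conclude that $\|E_3(r^2)\|\prec T^3Z$ in both norms. Since $T=X^{1/2}$ and $\delta$ is arbitrary, both results follow.
\end{proof}

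\section{Lower Bound for the Error Term}\label{sec:lower}

We detect many separate frequencies in $E_3(r^2)$. Fix a smooth $\varphi\ge0$ supported in $[1,\sqrt2]$ with integral $1$, and write
\[
\langle f\rangle_\xi=\frac1T\int f(r)\varphi(r/T)e(-\xi r)dr.
\]

\begin{lemma}\label{lem:coefficient}
Let $1\le\nu\le T^{1/1000}$ be an integer and $\xi=\sqrt{\nu+1}-\sqrt\nu$. Then
\[
\operatorname{Re}\langle|D|^2\rangle_\xi\ge\frac{\fS(\nu)\fS(\nu+1)}{\nu+1}-O(T^{-1/300}).
\]
\end{lemma}

\begin{proof}
Insert the partition $\omega(n/N)\omega(n'/N')$ in $|D|^2$. The term indexed by $(n,n')$ has a nonnegative coefficient and carries the factor $\hat\varphi(T\theta)$, where $\theta=\xi-\sqrt n+\sqrt{n'}$.

Suppose $N,N'\le T^{1/100}$. Then $\theta$ is an algebraic integer of degree at most $16$ whose conjugates are $O(T^{1/200})$. So either $\theta=0$, or $|\theta|\gg T^{-15/200}$ and the term is negligible. The terms with $\theta=0$ are nonnegative and include $(n,n')=(\nu+1,\nu)$, which supplies the main term.

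In the remaining ranges only $N\asymp N'$ matters. Suppose $T^{1/100}\ll N\le T^{3/2}$. The condition $|\theta|\le T^{\delta-1}$ leaves $O(\xi\sqrt N)$ values of $n-n'$, and for each of them $O(1+NT^{\delta-1}/\xi)$ values of $n'$. Each coefficient is $\prec1/N$, so the total is $\prec N^{-1/2}+\sqrt N/T\ll T^{-1/200}$.

Suppose finally $N>T^{3/2}$, and consider $\langle D_{N,A}\overline{D_{N',A'}}\rangle_\xi$. If $AA'\ge\Lambda^2T^{1/10}$, this is $\prec T^{-1/20}$ by Cauchy--Schwarz, \eqref{eq:MV} and Lemma~\ref{lem:fourth}. Otherwise, insert the partition $\sum_G\omega(G(\sqrt n-\sqrt{n'}))$, in which only $G\asymp1/\xi$ matters. For these $G$ we have $H\ll\Lambda^2T^{11/10}/N\prec T^{-2/5}$, and the contribution is negligible by Proposition~\ref{prop:off}(i).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:mean}]
The frequencies of $D^2$ are at least $2$, so Lemma~\ref{lem:poisson} gives $\langle r^{-2}P_3(r^2)^2\rangle_\xi=2\langle|D|^2\rangle_\xi+O(T^{-1/2})$. On the other hand, $r^{-2}P_3(r^2)^2$ differs from $\frac1{2r^3}\frac d{dr}E_3(r^2)$ by a linear function of $\log r$, whose contribution is negligible. Integrating by parts and using Theorem~\ref{thm:main},
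\[
\langle r^{-2}P_3(r^2)^2\rangle_\xi=\pi i\xi\,\langle r^{-3}E_3(r^2)\rangle_\xi+O(T^{-1/2}).
\]
Since $\xi\asymp\nu^{-1/2}$, Lemma~\ref{lem:coefficient} yields
\[
\nu^{-1/2}\fS(\nu)\fS(\nu+1)\ll|\langle r^{-3}E_3(r^2)\rangle_\xi|+\nu^{1/2}T^{-1/300}.
\]
The numbers $\xi$ are $T^{-1}$-separated. Squaring, summing, and using the dual form of~\eqref{eq:MV}, we get
\begin{equation}\label{eq:bessel}
\sum_{\nu\le T^{1/1000}}\frac{\fS(\nu)^2\fS(\nu+1)^2}\nu\ll1+\frac1{X^4}\int_X^{2X}E_3(x)^2dx.
\end{equation}

To evaluate $\sum_{\nu\le Y}\fS(\nu)\fS(\nu+1)$, discard the $\fS_A$ with $A>Y^{1/10}$. By Lemma~\ref{lem:fourth} this costs $o(Y)$. Over a period, $\fa_q(\nu+1)\fa_{q'}(\nu)$ has mean $\mu(q)q^{-3}$ if $q=q'$ is odd, and mean zero otherwise. Incomplete periods contribute $O(Y^{2/5})$ in all. The sum is therefore asymptotic to $8Y/(7\zeta(3))$. By Cauchy--Schwarz on dyadic blocks, the left side of~\eqref{eq:bessel} is $\gg\log X$.
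\end{proof}

\section{Sharp Second Moment in Dimension Four}\label{sec:four}

In this section $T=X$, the norm is the supremum, $Z=T^{55/249}$, and $L_0\asymp T^{1/2+\delta}$. By a \emph{block of level $L$} we mean a sum
\[
U(t)=\sum_{0<|a|\le T^{100}}\sum_{d\ge1}u_a(d)\,e\Big(\frac{at}{4d}\Big),
\]
where $u_a$ is smooth, supported on $d\asymp|a|L$, and satisfies $u_a^{(j)}\ll_j(a^2L)^{-1}(|a|L)^{-j}$.

\begin{lemma}\label{lem:blocks}
Up to an error $O(T^{-10})$ in $L^2[T/2,3T]$, the function $P_4(t)$ is a sum of $O(\log T)$ terms $tU(t)$ or $TU(t)$, each $U$ being a block of level at most $L_0$.
\end{lemma}

\begin{proof}
For $0\le t\le4T$ we have $\sum_{n\le t}\sigma(n)=\sum_d\eta(d/4T)\sum_{\ell\le t/d}\ell$. In terms of Bernoulli polynomials,
\[
\sum_{\ell\le y}\ell=\frac{y^2}2-yB_1(\{y\})+\frac12B_2(\{y\})-\frac1{12}.
\]
Use Jacobi's formula and the Fourier series of $B_1$ and $B_2$. On $[0,4T]$, this writes $P_4$ as a polynomial plus $tU_1+TU_2$. Each $U_i$ is a series in $e(at/4d)$ over $a\ne0$ and $d\le8T$, with coefficients satisfying $u_a^{(j)}(d)\ll_j|a|^{-1}d^{-1-j}$.

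The convolution of $P_4$ with $L_0^{-1}\hat\eta(t/L_0)$ is negligible on $[T/2,3T]$, by repeated integration by parts and Lemma~\ref{lem:riesz}. Subtract it. This removes the polynomial and multiplies the coefficients by $1-\eta(L_0a/4d)$. It also adds a constant multiple of $L_0\eta'(L_0a/4d)$ times each term of $U_1$, and these terms can be absorbed into $TU_2$.

Only frequencies with $|a/4d|\ge1/L_0$ remain. Insert the partition $\sum_{L\le L_0}\omega(La/4d)$, and truncate the sum over $a$ using Parseval's identity for each $d$.
\end{proof}

\begin{proposition}\label{prop:four}
Let $U,V$ be blocks of levels $L\asymp L'\le L_0$. Then $\cO_G(U,V)\prec Z$ for $LZ\ll G\le G_0$, and $\cI_G(U)\prec Z+G/L$ for all $G\le G_0$.
\end{proposition}

\begin{proof}
Consider frequencies $a/4d$ and $a'/4d'$ whose difference $\xi$ is $o(1/L)$. Then $a$ and $a'$ have the same sign, say positive. Put $g=(a,a')$ and $h=(ad'-a'd)/g$, so that $\xi=gh/(4dd')$. For fixed $a,a',h$, the pairs $(d,d')$ are
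\[
d=\frac ag(n+\theta),\qquad d'=\frac{a'}g(n+\theta'),\qquad n\in\mathbb Z,\quad n+\theta\asymp gL,
\]
for some $0\le\theta<1$, with $\theta'-\theta=g^2h/(aa')$. Moreover,
\[
\xi=\frac g4\Big(\frac1{n+\theta}-\frac1{n+\theta'}\Big).
\]

In $\cO_G$ we have $|\xi|\asymp1/G$. This allows $O(aa'L^2/(gG))$ values of $h$ and forces $\theta'-\theta\ll gL/Z$. Hence
\[
\cO_G(U,V)\ll\sum_{a,a'}\frac1{gaa'}\sup_{h,r,W}\Big|\sum_nW\Big(\frac{n+\theta}{gL}\Big)e(r\xi)\Big|,
\]
where $W(v)$ is supported on $v\asymp1$ and has bounded derivatives. The phase has size $F=T/G\gg T^\delta$.

If $gL\ll1$, the inner sum is $O(1)$. If $F/(gL)$ is less than a small constant, it is negligible by Poisson summation. Otherwise~\eqref{eq:EP} applies with $s=3$, and the pair $(\frac{55}{194},\frac{110}{194})$ bounds it by
\[
\prec(gLF)^{55/194}\ll g(T/Z)^{55/194}=gZ.
\]
This proves the first assertion.

For the second, monotonicity lets us assume $G\ge LZ$. By~\eqref{eq:I} it suffices to show that the sum of $|u_iu_j|$ over $|\xi|\le2/G_0$ is $\prec1/L$. For $L\le1$ this follows from $\sum|u_i|\prec1$. For $L>1$ the parametrization above bounds it by
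\[
\sum_{a,a'}\frac{gL}{(aa'L)^2}\Big(1+\frac{aa'L^2}{gG_0}\Big)\prec\frac1L+\frac L{G_0}\prec\frac1L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemmas~\ref{lem:kernel} and~\ref{lem:blocks},
\[
\|E_4\|\prec T^{21/10}+T^2\max\cB(U,V),
\]
where $U,V$ are blocks of levels $L\le L'\le L_0$. Use~\eqref{eq:B} with $G\asymp LZ$. Proposition~\ref{prop:four} gives $\cI_G(U),\cI_G(V)\prec Z$. If $L'/L$ exceeds a large constant, all frequency differences are $\gg1/L$ and every $\cO_{G'}$ vanishes. Otherwise $\cO_{G'}(U,V)\prec Z$ by the same proposition.

Thus $E_4(X)\ll X^{2+55/249+\epsilon}$, and $C_4/3-b_4=2\pi^2/3$. The bound for $E_4^*$ follows from Lemmas~\ref{lem:riesz} and~\ref{lem:discrete}.
\end{proof}

\end{document}
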